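\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Equipartition of Mass in Nonlinear Schr\"odinger / Gross--Pitaevskii
Equations from the Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
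Let a small ground state of a nonlinear Schr\"odinger / Gross--Pitaevskii
equation in $\R^3$ be perturbed by neutral modes, possibly degenerate, of
amplitude $z_0$. Gang and Weinstein proved that the ground state to which the
solution relaxes has gained half of the mass of the perturbation:
\[
\|\phi_{\rm final}\|_2^2=\|\phi_{\rm initial}\|_2^2+\tfrac12|z_0|^2+o(|z_0|^2).
\]
We give a short proof of this law, of the underlying mass transfer equations,
and of the decay of the neutral modes and the radiation. We compute only the
mass and the energy carried away by the radiation. The motion of the ground
state and of the neutral modes then follows from the two conservation laws. No
normal form is needed, and the only decay estimate used is the dispersive
estimate for $-\Delta+V$.

\section{Introduction}

This paper concerns small solutions of the nonlinear Schr\"odinger /
Gross--Pitaevskii (NLS/GP) equation in $\R^3$,
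\begin{equation}\label{NLS}
i\D_t\psi=H\psi-f(\psi),\qquad H=-\Delta+V,\qquad
f(\psi)=|\psi|^{2\sigma}\psi,\quad\sigma\ge1 .
\end{equation}
It models trapped Bose condensates and light in nonlinear waveguides. It is
locally well posed in $H^2$, on which $f$ is locally Lipschitz, and it
conserves the mass $\|\psi\|_2^2$ and the energy
\[
\cE(\psi)=\ip{H\psi}{\psi}-\frac1{\sigma+1}\int|\psi|^{2\sigma+2}.
\]

Suppose that $H$ has two eigenvalues $e_0<e_1<0$, the second of any
multiplicity, and that
\[
\omega:=2e_1-e_0>0 .
\]
Nonlinear ground states bifurcate from $e_0$, and the excited states become
neutral modes of the linearization about them. The nonlinearity couples these
modes to the continuous spectrum at the frequency $\omega$, and they decay. For
degenerate modes this was proved by Gang and Weinstein in \cite{GW1}. In
\cite{GW2} they showed that half of the mass of the neutral modes joins the
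ground state and half escapes to infinity. Their proof expands the equation for
the ground state parameter to fourth order, in normal form coordinates, and
compares the resulting coefficient with the damping coefficient of the neutral
modes.

Our proof rests on the following count. Let $m_{\rm g}$ be the mass gained by
the ground state and $m_{\rm r}$ the mass radiated. If all the radiation has
frequency $\omega$, then conservation of mass and energy give, to leading order,
\[
|z_0|^2=m_{\rm g}+m_{\rm r},\qquad e_1|z_0|^2=e_0m_{\rm g}+\omega m_{\rm r}.
\]
Since $e_1$ is the midpoint of $e_0$ and $\omega$, we get
$m_{\rm g}=m_{\rm r}$. So the one thing to prove is that the radiation carries
energy $\omega$ per unit mass. We prove this for the instantaneous fluxes. The
same two balance laws then also give the decay of the neutral modes, so that
asymptotic stability need not be known in advance.

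Section \ref{sec:setup} contains the hypotheses and the basic facts on ground
states. The main result, Theorem \ref{thm:main}, is stated in Section
\ref{sec:main} and proved in Section \ref{sec:proof}. Its proof uses nothing
from \cite{GW1,GW2}. In Section \ref{sec:GW} we restate it in the coordinates of
those papers, which recovers \cite[Theorems 3.1 and 3.2]{GW2}. Two appendices
contain the routine perturbation theory and Taylor estimates.

\subsection{Notation}
\begin{itemize}
\item[(1)] $\ip{u}{v}=\int u\bar v$. Derivatives of $f$ are real derivatives on
$\C=\R^2$. Note that $f\in C^3$ and $|f^{(k)}(\zeta)|\lesssim|\zeta|^{2\sigma+1-k}$
for $k\le3$.
\item[(2)] $X=L^1\cap L^2$ and $X'=L^2+L^\infty$, so that
$|\ip uv|\lesssim\|u\|_X\|v\|_{X'}$. Further,
\[
\|u\|_Y=\|u\|_X+\|\Delta u\|_X,\quad
\|u\|_Z=\|u\|_{X'}+\|\Delta u\|_{X'},\quad
\|u\|_B=\|u\|_{L^1\cap L^\infty}+\|\Delta u\|_{L^1\cap L^\infty}.
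\]
Replacing $\Delta$ by $H$ gives equivalent norms. Writing
$u=(1-\Delta)^{-1}(1-\Delta)u$, one sees that
\[
B\subset Y\subset H^2\subset Z\subset L^\infty,\qquad
\|\nabla u\|_{L^1\cap L^\infty}\lesssim\|u\|_B,\qquad
\|\nabla u\|_{L^6+L^\infty}\lesssim\|u\|_Z .
\]
\item[(3)] Constants in $\lesssim$ and $O(\cdot)$ depend only on $V$, $\sigma$
and the constant $C_0$ of Theorem \ref{thm:main}.
\end{itemize}

\section{The set up}\label{sec:setup}

\subsection{Hypotheses on the potential}
\begin{itemize}
\item[(V1)] $V$ is real, smooth and exponentially decaying.
\item[(V2)] The eigenvalues of $H$ are $e_0<e_1<0$. We fix a normalized ground
state $\varphi>0$ and a real orthonormal basis $\xi=(\xi_1,\dots,\xi_N)$ of
$\ker(H-e_1)$.
\item[(V3)] $\omega=2e_1-e_0>0$.
\item[(Thr)] Zero is neither an eigenvalue nor a resonance of $H$.
\end{itemize}
Hypothesis (Thr) is the threshold condition of \cite{GW1,GW2} at the bifurcation
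point, and it is how those papers verify that condition for small solitons. It
is also implicit in the proof in \cite{GW2}, which uses $t^{-3/2}$ decay with a
constant uniform in the size of the soliton.

We write $E=e_1-e_0$, so that $\omega=e_0+2E$. Let $P_d$ be the orthogonal
projection onto the span of $\varphi,\xi_1,\dots,\xi_N$, and $P_c=1-P_d$.

Goldberg and Schlag \cite{GS} proved that
$\|e^{-itH}P_c\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$ if (Thr) holds and
$|V(x)|\lesssim\langle x\rangle^{-p}$ for some $p>3$. As $e^{-itH}$ is unitary
and commutes with $H$, it follows that for $t\ge0$
\begin{equation}\label{disp}
\|e^{-itH}P_cu\|_{X'}\lesssim(1+t)^{-3/2}\|u\|_X,\qquad
\|e^{-itH}P_cu\|_{Z}\lesssim(1+t)^{-3/2}\|u\|_Y .
\end{equation}

If $u\in H^2$ solves $(H-\mu)u=g$ with $\mu\in\C\setminus[0,\infty)$, then
$u=(-\Delta-\mu)^{-1}(g-Vu)$, and the kernel of $(-\Delta-\mu)^{-1}$ is
integrable. Hence $\varphi,\xi_n\in B$, and for such $\mu$
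\begin{equation}\label{res}
(H-\mu)^{-1}:\ X\to Y,\quad L^1\cap L^\infty\to B\quad\text{is bounded},
\end{equation}
where the reduced resolvent is meant if $\mu$ is an eigenvalue.

\subsection{Ground states and neutral modes}
We parametrize the ground states by their amplitude $a$. The next two lemmas are
standard; they are proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:modes}
For small $a>0$ there are a function $\phi_a>0$, a number $\lambda=\lambda(a)$
and real-linear maps $\Xi_a:\C^N\to B$ and $A_a:\C^N\to\C^N$ such that
\begin{equation}\label{modes}
(H+\lambda)\phi_a=f(\phi_a),\qquad \cL_a\Xi_a=i\,\Xi_aA_a,\qquad\text{where }
\cL_a:=H+\lambda-f'(\phi_a).
\end{equation}
They have the following properties.
\begin{itemize}
\item[(i)] $\lambda=-e_0+a^{2\sigma}\int\varphi^{2\sigma+2}+O(a^{4\sigma})$ and
$A_a=-iE+O(a^{2\sigma})$.
\item[(ii)] Let $\tau_k(a)$, $1\le k\le 2N+2$, be the functions $\D_a\phi_a$,
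$i\phi_a/a$, $\Xi_a\mathbf e_n$, $\Xi_a(i\mathbf e_n)$, where $\mathbf e_n$ is the
standard basis of $\C^N$. Let $\tau_k(0)$ be, correspondingly, $\varphi$,
$i\varphi$, $\xi_n$, $i\xi_n$. Then
$\|\tau_k(a)-\tau_k(0)\|_B+a\|\D_a\tau_k(a)\|_B\lesssim a^{2\sigma}$.
\item[(iii)] $\Re\ip{\phi_a}{\Xi_az}=0$ for all $z\in\C^N$.
\item[(iv)] $|\nabla\phi_a|+|\Delta\phi_a|\lesssim\phi_a$ pointwise, and likewise
for $\varphi$.
\end{itemize}
\end{lemma}

The range of $\Xi_a$ is the space of neutral modes. The mass
$M(a):=\|\phi_a\|_2^2$ satisfies $M'(a)=2a(1+O(a^{2\sigma}))$, so we can define
the ground state energy as a function of the mass by
$\mathsf e(M(a))=\cE(\phi_a)$. By \eqref{modes},
\begin{equation}\label{eprime}
\cE'(\phi_a)u=-2\lambda\Re\ip{\phi_a}{u},\qquad
\mathsf e'(M(a))=-\lambda=e_0+O(a^{2\sigma}).
\end{equation}

\begin{lemma}\label{lem:dec}
There are $c,c'>0$ with the following property. Let
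$\psi=e^{i\theta'}(\phi_{a'}+\Xi_{a'}z'+R')$ with $a'\le c$ and
$|z'|+\|R'\|_2\le ca'$. Then there is a unique $(\theta,a,z)$ with
$d:=a'|\theta-\theta'|+|a-a'|+|z-z'|\le c'a'$ such that
\begin{equation}\label{dec}
\psi=e^{i\theta}(\phi_a+\Xi_az+R),\qquad \Im\ip{R}{\tau_k(a)}=0\quad\text{for all }k .
\end{equation}
It is a $C^1$ function of $\psi\in L^2$, and
$d\lesssim\max_k|\Im\ip{R'}{\tau_k(a')}|$.
\end{lemma}

\subsection{The Fermi Golden Rule}
By \eqref{disp}, the outgoing resolvent
\begin{equation}\label{outgoing}
\cR:=(H-\omega-i0)^{-1}P_c=i\int_0^\infty e^{-is(H-\omega)}P_c\,ds
\end{equation}
is bounded from $X$ to $X'$. For $g\in Y$ we have
$\ip{\cR g}{(H-\omega)g}=\|P_cg\|_2^2$, which is real. Therefore
\begin{equation}\label{key}
\Im\ip{\cR g}{Hg}=\omega\,\Im\ip{\cR g}{g}.
\end{equation}
For $z\in\C^N$ put
\begin{equation}\label{gamma}
g_z=\varphi^{2\sigma-1}(z\cdot\xi)^2,\qquad
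\gamma(z)=\tfrac12\sigma^2(\sigma+1)^2\,\Im\ip{\cR g_z}{g_z}.
\end{equation}
As in \cite{GW2}, we assume:
\begin{itemize}
\item[(FGR)] There is $c_0>0$ such that $\gamma(z)\ge c_0|z|^4$ for all $z\in\C^N$.
\end{itemize}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\sigma\ge1$, and assume (V1)--(V3), (Thr) and (FGR). For every $C_0$ there is
$\eps_0>0$ such that the following holds. Let
\begin{equation}\label{data}
\psi_0=e^{i\theta_0}(\phi_\delta+\Xi_\delta z_0+R_0),\quad r:=|z_0|>0,\quad
\|\langle x\rangle^4R_0\|_{H^2}\le C_0r^2,\quad
\eps:=\delta+\frac r\delta\le\eps_0,
\end{equation}
and put
\[
\kappa=\delta^{2\sigma-1},\qquad \rho(t)=(r^{-2}+c_0\kappa^2t)^{-1/2},\qquad
\beta(t)=\kappa\rho(t)^2+r^2(1+t)^{-3/2}.
\]
Then the solution of \eqref{NLS} with $\psi(0)=\psi_0$ exists for all $t\ge0$ and
has the form
\[
\psi(t)=e^{i\theta(t)}\big(\phi_{a(t)}+\Xi_{a(t)}z(t)+R(t)\big),
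\]
where $\theta,a,z$ are $C^1$, $|a(0)-\delta|+|z(0)-z_0|\lesssim r^2$, and $a(t)$
has a limit $a_\infty$ as $t\to\infty$. Moreover:
\begin{itemize}
\item[(A)] \textbf{Mass transfer.} There are $C^1$ functions
\begin{equation}\label{mzeta}
m(t)=\|\phi_{a(t)}\|_2^2+O(\eps\rho^2),\qquad \zeta(t)=|z(t)|^2+O(\eps\rho^2)
\end{equation}
such that
\begin{gather}
\dot m=\kappa^2\gamma(z)+S_\lambda,\qquad \dot\zeta=-2\kappa^2\gamma(z)+S_z,\label{laws}\\
|S_\lambda|+|S_z|\lesssim\beta^2,\qquad
\int_0^\infty\big(|S_\lambda|+|S_z|\big)\,dt\lesssim\sqrt\eps\,|z_0|^2 .\label{Sbound}
\end{gather}
\item[(B)] \textbf{Orthogonality.} $R(t)$ is symplectically orthogonal to
$i\phi_a$, $\D_a\phi_a$ and the neutral modes; that is, \eqref{dec} holds.
\item[(C)] \textbf{Decay.} $|z(t)|\le2\rho(t)$, $\|R(t)\|_\infty\lesssim\beta(t)$
and $\|R(t)\|_{H^2}\lesssim|z_0|$.
\item[(D)] \textbf{Equipartition.}
\[
\|\phi_{a_\infty}\|_2^2=\|\phi_\delta\|_2^2+\tfrac12|z_0|^2+O(\sqrt\eps\,|z_0|^2),
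\qquad
\lim_{t\to\infty}\|R(t)\|_2^2=\tfrac12|z_0|^2+O(\sqrt\eps\,|z_0|^2).
\]
\end{itemize}
\end{theorem}

\begin{remark}
We have $\beta\lesssim\rho^2\lesssim\kappa^{-2}(1+t)^{-1}$. Thus $z$ decays like
$t^{-1/2}$, $R$ like $t^{-1}$, and $S_\lambda,S_z$ like $t^{-2}$. The data
\eqref{data} are those of \cite[Theorem 3.1]{GW2}. We do not need the assumption
made there that the neutral frequencies remain equal for $a>0$. For $\sigma>1$,
\cite[Theorem 3.2]{GW2} also requires $|z_0|^2\le\delta^{C(\sigma)}$ with
$C(\sigma)$ large, and spherical symmetry if $N>1$; neither is needed here. We do
not treat the extension outlined in \cite[Section 5]{GW2}, in which $e_1$ is
replaced by a cluster of distinct eigenvalues of $H$.
\end{remark}

\begin{proof}[Proof of (D) from (A) and (C)]
By (A), $\dot m$ is integrable, so $m(t)$ and $a(t)$ converge. Also
$\zeta(t)\to0$, and $\frac{d}{dt}(2m+\zeta)=2S_\lambda+S_z$. Hence
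\[
2M(a_\infty)=2m(0)+\zeta(0)+O(\sqrt\eps\,r^2)=2M(\delta)+r^2+O(\sqrt\eps\,r^2).
\]
By Lemma \ref{lem:modes}, $\|\psi_0\|_2^2=M(\delta)+r^2+O(\eps r^2)$. By (C),
$\|\psi(t)\|_2^2-\|R(t)\|_2^2\to M(a_\infty)$. Conservation of mass now gives the
second formula.
\end{proof}

\subsection{Relation to previous work}

Equipartition was predicted by Soffer and Weinstein \cite{SW04,SW05} and proved
in \cite{GW2}, on the basis of \cite{GW1}. For a simple neutral mode, decay at
the rate $\rho$ goes back to Buslaev and Perelman \cite{BP} and Tsai and Yau
\cite{TY}. All these works find the damping by reducing the equation for $z$ to
a normal form.

The closest later result is due to Maeda \cite{M}, who proved a generalized
equipartition law for the discrete NLS with two simple eigenvalues, and noted
that his proof also applies in the continuum. He uses a Darboux theorem and a
Birkhoff normal form, and obtains an almost conserved quantity from a symmetry
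of the effective Hamiltonian. His error term is $O(\|\psi_0\|_2^4)$, which is
$o(|z_0|^2)$ only if $|z_0|\gg\delta^2$. Cuccagna and Maeda \cite{CM1,CM2} prove
asymptotic stability without normal forms. They construct a refined approximate
solution and differentiate its energy along the flow. Their main theorems give
neither decay rates nor the final mass, but our use of an energy as the Lyapunov
function is in the spirit of their work.

Other ingredients are also borrowed. The count in the introduction is a
Manley--Rowe relation, and finding the damping of an internal mode from the
radiation it emits is an established formal method; see \cite{MM,PKA}.
Approximating the radiation by an outgoing resolvent is standard \cite{BP,SW99}.
Propagating it with the fixed group $e^{-itH}P_c$ follows \cite{GNT}, and the
norm of $L^2+L^\infty$ is used as in \cite{RSS}.

What we add is a rigorous form of the flux argument, in which the discrete
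equations are never expanded beyond their linear terms. It has three steps.
\begin{itemize}
\item[(1)] After two explicit nonresonant terms are removed, the radiation $w$ is
driven by a single source of frequency close to $\omega$.
\item[(2)] By \eqref{key}, its mass grows at the rate $\kappa^2\gamma(z)$ and its
energy at the rate $\omega\kappa^2\gamma(z)$.
\item[(3)] The mass and energy not carried by $w$ determine $\|\phi_a\|_2^2$ and
$|z|^2$.
\end{itemize}

\section{Proof of statements (A)--(C)}\label{sec:proof}

Note that $\kappa\le\delta\le\eps$ and $r\le\eps\delta$. The function
$(1+t)\rho(t)^2$ is increasing, and $\rho(t/2)^2\le2\rho(t)^2$. Hence
$\beta\lesssim\rho^2$ and
\begin{equation}\label{tail}
\int_{t/2}^t(1+s)^{-3/2}\rho(t-s)^2\,ds
\lesssim\frac{\log(2+t)}{(1+t)^{1/2}}\,\rho(t)^2\lesssim(1+t)^{-1/3}\rho(t)^2 .
\end{equation}
Splitting the first integral below at $s=t/2$, we obtain
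\begin{equation}\label{conv}
\int_0^t(1+s)^{-3/2}\beta(t-s)\,ds\lesssim\beta(t),\qquad
\int_0^\infty\kappa^2\rho^4\,dt=\frac{r^2}{c_0},\qquad
\int_0^\infty\beta^2\,dt\lesssim r^2 .
\end{equation}

Lemma \ref{lem:dec} applied to \eqref{data} gives the decomposition \eqref{dec} at
$t=0$, with
\begin{equation}\label{init}
\delta|\theta(0)-\theta_0|+|a(0)-\delta|+|z(0)-z_0|\lesssim r^2,
\qquad\text{and hence}\qquad \|R(0)\|_Y\lesssim r^2 .
\end{equation}
We argue by continuity. Let $[0,T]$ be an interval on which the solution exists,
has the decomposition \eqref{dec} with $C^1$ parameters, and satisfies
\begin{equation}\label{boot}
|z|\le2\rho,\qquad|a-\delta|\le\eps\delta,\qquad\|R\|_{H^2}\le\sqrt\eps\,\delta .
\end{equation}
All estimates below hold on $[0,T]$, with constants independent of $T$. We write
\[
\phi=\phi_a,\qquad v=\Xi_az,\qquad b(t)=\kappa|z(t)|^2+\|R(t)\|_Z .
\]

\subsection{The radiation field}

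Substituting \eqref{dec} into \eqref{NLS} and using \eqref{modes}, we find
\begin{equation}\label{Req}
i\D_tR=(H+\dot\theta)R-\cF-\cM,
\end{equation}
where
\begin{align*}
\cF&=f(\phi+v+R)-f(\phi)-f'(\phi)v,\\
\cM&=i\dot a\,(\D_a\phi_a+\D_a\Xi_az)-(\dot\theta-\lambda)(\phi+v)+i\,\Xi_a(\dot z-A_az).
\end{align*}
The leading part of $e^{i\theta}\cF$ is
$\frac12e^{i\theta}f''(\delta\varphi)[z\cdot\xi,z\cdot\xi]=F_2+F_0+F_{-2}$, where
\begin{gather*}
F_2=\tfrac12\sigma(\sigma+1)\kappa e^{i\theta}g_z,\qquad
F_{-2}=\tfrac12\sigma(\sigma-1)\kappa e^{i\theta}\,\overline{g_z},\\
F_0=\sigma(\sigma+1)\kappa e^{i\theta}\varphi^{2\sigma-1}|z\cdot\xi|^2 .
\end{gather*}
More precisely, Taylor's formula gives the following (see Appendix \ref{app:B}).

\begin{lemma}\label{lem:nonlin}
$\|F_j\|_Y\lesssim\kappa|z|^2$, $\ \|\cF\|_Y\lesssim\kappa|z|^2+\eps b$, and
$\ \|e^{i\theta}\cF-F_2-F_0-F_{-2}\|_X\lesssim\eps b$.
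\end{lemma}

The term $F_j$ oscillates with frequency close to $\omega_j:=e_0+jE$. Only
$\omega_2=\omega$ lies in the continuous spectrum. We remove the response to the
other two terms, and define the \emph{radiation field} and its source by
\[
w=e^{i\theta}P_cR-\sum_{j=0,-2}(H-\omega_j)^{-1}P_cF_j,\qquad F=F_2 .
\]

\begin{lemma}\label{lem:w}
We have $i\D_tw=Hw-P_c(F+G)$, where
\begin{equation}\label{Gest}
\|G\|_X+\|(i\D_t-\omega)F\|_X\lesssim\eps b,\qquad
\|F\|_Y+\|G\|_Y+\|e^{i\theta}R-w\|_Y\lesssim\kappa|z|^2+\eps b .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=|\dot a|+\delta|\dot\theta-\lambda|+|\dot z-A_az|$. By Lemma
\ref{lem:modes}(ii) and \eqref{boot}, $\cM$ differs by $O(\eps\mu)$ in $B$ from
\[
\cM_0=\big(i\dot a-a(\dot\theta-\lambda)\big)\varphi+i(\dot z-A_az)\cdot\xi .
\]
This function lies in the range of $P_d$ and has norm comparable to $\mu$. Take
the real inner product of \eqref{Req} with $\tau_k(a)$. By the orthogonality
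conditions,
\[
\Re\ip{i\D_tR}{\tau_k}=\dot a\,\Im\ip{R}{\D_a\tau_k}=O(\eps\mu).
\]
The terms $(H+\lambda)R$ and $\cF$ contribute $O(b)$, and
$(\dot\theta-\lambda)R$ contributes $O(\sqrt\eps\,\mu)$. Thus
$\mu\lesssim b+\sqrt\eps\,\mu$, and so
\[
\mu\lesssim b,\qquad\|P_c\cM\|_Y\lesssim\eps b .
\]
In particular $|\dot\theta+e_0|\lesssim\eps+b/\delta$ and
$|\dot z+iEz|\lesssim\eps|z|+b$. Differentiating the formula for $F_j$ gives
\[
\|(i\D_t-\omega_j)F_j\|_Y\lesssim
\kappa|z|^2|\dot\theta+e_0|+\kappa|z|\,|\dot z+iEz|\lesssim\eps b .
\]
By \eqref{Req}, $w$ satisfies the stated equation with
\[
G=P_c\big[e^{i\theta}(\cF+\cM)-F_2-F_0-F_{-2}\big]
+\sum_{j=0,-2}(H-\omega_j)^{-1}P_c(i\D_t-\omega_j)F_j .
\]
The bounds on $G$ follow from Lemma \ref{lem:nonlin} and \eqref{res}. Finally,
the orthogonality conditions and Lemma \ref{lem:modes}(ii) give
$\|P_dR\|_Y\lesssim\eps\|R\|_{X'}$, whence the bound on $e^{i\theta}R-w$.
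\end{proof}

\begin{lemma}\label{lem:decay}
$b+\|w\|_Z\lesssim\beta$ and $\|R\|_{H^2}\lesssim r$.
\end{lemma}

\begin{proof}
By \eqref{Gest} and \eqref{init}, $\|w\|_Z\lesssim b\lesssim\|w\|_Z+\kappa\rho^2$ and
$\|w(0)\|_Y\lesssim r^2$. Duhamel's formula
\begin{equation}\label{duh}
w(t)=e^{-itH}w(0)+i\int_0^te^{-isH}P_c(F+G)(t-s)\,ds,
\end{equation}
together with \eqref{disp} and \eqref{conv}, gives
\[
b(t)\lesssim\beta(t)+\eps\int_0^t(1+s)^{-3/2}b(t-s)\,ds
\lesssim\beta(t)\Big(1+\eps\sup_{[0,T]}b/\beta\Big).
\]
Hence $b\lesssim\beta$. Since $F+G$ is continuous in time with values in $H^2$,
the function $e^{itH}w$ is $C^1$ with values in $H^2$, and
\[
\frac{d}{dt}\big(\|w\|_2^2+\|Hw\|_2^2\big)
=2\Im\ip{w}{F+G}+2\Im\ip{Hw}{H(F+G)}
\lesssim\|w\|_Z\|F+G\|_Y\lesssim\beta^2 .
\]
By \eqref{conv}, $\|w\|_{H^2}\lesssim r$. By \eqref{Gest}, the same holds for $R$.
\end{proof}

\subsection{The mass and energy radiated}

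The radiation needs some time to settle into an outgoing wave. We allow it the
time $t_0=(\kappa r)^{-1}$, and measure errors by
\[
\chi(t)=\beta(t)^2\quad\text{for }t\le t_0,\qquad
\chi(t)=\sqrt\eps\,\kappa^2\rho(t)^4\quad\text{for }t>t_0 .
\]
Then $\chi\le\beta^2$, and
\begin{equation}\label{chi}
\int_0^{t_0}\chi\,dt\lesssim r^4+\kappa^2r^4t_0\lesssim\eps r^2,\qquad
\int_0^\infty\chi\,dt\lesssim\sqrt\eps\,r^2 .
\end{equation}
Since $r^2=(1+c_0\kappa^2r^2t)\rho^2$ and $\kappa r\le\eps^3$, we also have
\begin{equation}\label{late}
r^2(1+t)^{-3/2}\lesssim\eps\kappa\rho^2,\qquad\beta\lesssim\kappa\rho^2,\qquad
(1+t)^{-1/3}\lesssim\eps\qquad\text{for }t\ge t_0/2 .
\end{equation}

\begin{lemma}\label{lem:flux}
\[
\frac{d}{dt}\|w\|_2^2=\kappa^2\gamma(z)+O(\chi),\qquad
\frac{d}{dt}\ip{Hw}{w}=\omega\,\kappa^2\gamma(z)+O(\chi).
\]
\end{lemma}

\begin{proof}
We have $|\ip{w}{G}|+|\ip{Hw}{G}|\lesssim\|w\|_Z\|G\|_X\lesssim\eps\beta^2$. Hence
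\begin{equation}\label{flux0}
\frac{d}{dt}\|w\|_2^2=2\Im\ip{w}{F}+O(\eps\beta^2),\qquad
\frac{d}{dt}\ip{Hw}{w}=2\Im\ip{w}{HF}+O(\eps\beta^2).
\end{equation}
For $t\le t_0$ all these terms, as well as $\kappa^2\gamma(z)$, are $O(\beta^2)$, and
there is nothing to prove. For $t>t_0$ we claim that
\begin{equation}\label{claim}
\|w(t)-\cR F(t)\|_{X'}\lesssim\sqrt\eps\,\kappa\rho(t)^2 .
\end{equation}
Indeed, by \eqref{disp}, \eqref{conv} and \eqref{late}, the contributions of $w(0)$
and $G$ to \eqref{duh} are $O(\eps\kappa\rho^2)$ in $X'$. By \eqref{outgoing}, what
remains of $w(t)-\cR F(t)$ is
\[
i\int_0^\infty e^{-isH}P_c\big[\mathbf 1_{s<t}\,F(t-s)-e^{i\omega s}F(t)\big]\,ds .
\]
For $s>t/2$ we estimate the two terms separately. By \eqref{tail} and
\eqref{late}, they contribute $O(\eps\kappa\rho^2)$. On the interval $[t/2,t]$, the
function $t'\mapsto e^{i\omega t'}F(t')$ is $O(\kappa\rho(t)^2)$ in $X$, and its
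derivative is $O(\eps\kappa\rho(t)^2)$ by \eqref{Gest} and \eqref{late}. So the
range $s\le t/2$ contributes at most a constant times
\[
\kappa\rho(t)^2\int_0^\infty(1+s)^{-3/2}\min(1,\eps s)\,ds
\lesssim\sqrt\eps\,\kappa\rho(t)^2 .
\]
This proves \eqref{claim}. As $\|F\|_Y\lesssim\kappa\rho^2$, we may replace $w$ by
$\cR F$ on the right sides of \eqref{flux0}, with an error $O(\chi)$. By
\eqref{gamma}, $2\Im\ip{\cR F}{F}=\kappa^2\gamma(z)$. By \eqref{key},
$2\Im\ip{\cR F}{HF}=\omega\kappa^2\gamma(z)$.
\end{proof}

\subsection{The mass and energy left behind}

Define
\[
n(t)=\|\psi_0\|_2^2-\|w(t)\|_2^2,\qquad h(t)=\cE(\psi_0)-\ip{Hw(t)}{w(t)} .
\]

\begin{lemma}\label{lem:left}
$n=M(a)+|z|^2+O(\eps\rho^2)$ and $h=\mathsf e(M(a))+e_1|z|^2+O(\eps\rho^2)$.
\end{lemma}

\begin{proof}
By the conservation laws, $\psi_0$ may be replaced by $\psi(t)$ in the definitions
of $n$ and $h$. Write $\psi=p+w$. By \eqref{Gest},
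$\|p-e^{i\theta}(\phi+v)\|_Y\lesssim\beta$, so $\|p\|_Y\lesssim\delta$. The cross
terms $\ip pw$ and $\ip{Hp}{w}$ are therefore $O(\delta\beta)$. Also
\[
\int\Big||\psi|^{2\sigma+2}-|\phi+v|^{2\sigma+2}\Big|
\lesssim\|R\|_\infty\int(|\phi+v|+|R|)^{2\sigma+1}\lesssim\delta\beta .
\]
Since $\delta\beta\lesssim\eps\rho^2$, we obtain
\[
n=\|\phi+v\|_2^2+O(\eps\rho^2),\qquad h=\cE(\phi+v)+O(\eps\rho^2).
\]
Expand in $v$. The linear terms vanish, by Lemma \ref{lem:modes}(iii) and
\eqref{eprime}. By Lemma \ref{lem:modes}(ii), the remaining terms are $|z|^2$ and
$e_1|z|^2$ respectively, up to $O(\delta^{2\sigma}|z|^2)$.
\end{proof}

The excess of $h$ over the energy of the ground state of mass $n$ measures the
neutral modes. Accordingly we define
\[
\zeta=\frac{h-\mathsf e(n)}{E},\qquad m=n-\zeta .
\]
By Lemma \ref{lem:left} and \eqref{eprime},
$\mathsf e(n)=\mathsf e(M(a))+e_0|z|^2+O(\eps\rho^2)$, which gives \eqref{mzeta}. By
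Lemma \ref{lem:flux}, \eqref{eprime} and the identity $\omega-e_0=2E$,
\begin{equation}\label{laws2}
\dot\zeta=\frac{\dot h-\mathsf e'(n)\dot n}{E}=-2\kappa^2\gamma(z)+O(\chi),\qquad
\dot m=\dot n-\dot\zeta=\kappa^2\gamma(z)+O(\chi).
\end{equation}
In view of \eqref{chi}, this is statement (A) on $[0,T]$.

\subsection{Conclusion of the proof}

It remains to improve \eqref{boot}. Lemma \ref{lem:decay} gives
$\|R\|_{H^2}\lesssim r\le\eps\delta$. Since $|\dot m|\lesssim\beta^2$, we have
$|M(a)-M(\delta)|\lesssim r^2$, and so $|a-\delta|\lesssim r^2/\delta\le\eps^2\delta$.

Next we show that $\zeta<2\rho^2$ on $[0,T]$. For $t\le t_0$, both $\zeta$ and
$\rho^2$ equal $r^2(1+O(\eps))$, by \eqref{init}, \eqref{chi} and \eqref{laws2}.
Suppose that $\zeta=2\rho^2$ for the first time at some $t>t_0$. At that time
$|z|^2\ge\frac32\rho^2$ by \eqref{mzeta}. So (FGR) and \eqref{laws2} give, for small
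$\eps$,
\[
\dot\zeta\le-\tfrac92c_0\kappa^2\rho^4+O(\sqrt\eps\,\kappa^2\rho^4)
<-2c_0\kappa^2\rho^4=\frac{d}{dt}(2\rho^2).
\]
This is impossible at a first crossing. Hence $\zeta<2\rho^2$, and
$|z|^2\le3\rho^2$.

Thus, if $\eps_0$ is small, all three inequalities in \eqref{boot} hold with room
to spare, and $\psi$ remains bounded in $H^2$. By local well-posedness and Lemma
\ref{lem:dec}, the solution, its decomposition and \eqref{boot} extend to all
$t\ge0$. This proves (A) and (B), and (C) follows from \eqref{boot} and Lemma
\ref{lem:decay}. The proof of Theorem \ref{thm:main} is complete.\qed

\section{The theorem in normal form coordinates}\label{sec:GW}

In \cite{GW1,GW2} the ground states are labeled by their frequency,
$\phi^{\lambda(a)}=\phi_a$. The neutral modes are written as
$\Xi^*y=\Re y\cdot\xi^\lambda+i\Im y\cdot\eta^\lambda$, where $\xi_n^\lambda$ and
$\eta_n^\lambda$ both tend to $\xi_n$ as $a\to0$. Thus $\Xi^*=\Xi_aU_a$ with
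$U_a\to1$, and the two ways of measuring the initial amplitude agree up to a
factor $1+o(1)$. Here and below $o(1)$ refers to $\eps\to0$. The solution is
decomposed as
\begin{equation}\label{GWdec}
\psi=e^{i\theta_*}\big(\phi^{\lambda_*}+\Xi^*y+K+R_*\big),\qquad
K=a_1\D_\lambda\phi^{\lambda_*}+ia_2\phi^{\lambda_*}+\Xi^*(\tilde y-y),
\end{equation}
where $R_*$ satisfies the orthogonality conditions in \eqref{dec}, and $a_1$, $a_2$,
$\tilde y-y$ are polynomials in $y,\bar y$ with terms of degree two and three.

These polynomials play the role of our corrections \eqref{mzeta}: they remove
oscillations, so that the derivatives of the parameters decay faster. Namely,
\cite[Theorem 7.1, (8-9), (8-11)]{GW1} provides, when the neutral frequencies all
equal some $E(\lambda)$, a decomposition \eqref{GWdec} for which
\begin{equation}\label{GWpt}
|\dot\lambda_*|\le C(1+t)^{-19/10},\qquad
\Big|\frac{d}{dt}|y|^2+2y^*\Gamma y\Big|\le C(1+t)^{-12/5}.
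\end{equation}
Here $\Gamma=\Gamma(y,\bar y)$ is the Fermi Golden Rule matrix of the linearized
operator, and $C$ may depend on the data. This result is quoted, not reproved, in
\cite{GW2}, and we quote it in the same way. The assertions proved in \cite{GW2}
are the integral bounds on the remainders and the equipartition law. We now
deduce these from Theorem \ref{thm:main}, without using \eqref{GWpt}.

All we need to know about $K$ is its size. The polynomials are defined in
\cite[(9-12), (9-13)]{GW1} by pairing the quadratic and cubic terms of the
equation with the discrete modes, and dividing by nonzero multiples of
$E(\lambda)$. Those terms are $O(\kappa|y|^2)$ and $O(\delta^{2\sigma-2}|y|^3)$, so
\begin{equation}\label{K}
\|K\|_{H^2}\lesssim|y|^2 .
\end{equation}
Let $y^*\Gamma_0y$ denote $\kappa^2\gamma(y)$ evaluated at the current parameters.
That is, $\omega$ is replaced by $2E(\lambda_*)-\lambda_*$, and $\delta^{2\sigma}$ by
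$(\lambda_*+e_0)/\int\varphi^{2\sigma+2}$.

\begin{corollary}\label{cor}
Let $\psi$ be as in Theorem \ref{thm:main}, and consider any decomposition
\eqref{GWdec} with $C^1$ parameters that satisfies \eqref{K}. Write
$\lambda_*=\lambda(a_*)$, and assume that
$\delta|\theta_*-\theta_0|+|a_*-\delta|+|y|=o(\delta)$ at $t=0$. Define $S_\lambda^*$
and $S_z^*$ by
\[
\frac{d}{dt}\|\phi^{\lambda_*}\|_2^2=y^*\Gamma_0y+S_\lambda^*,\qquad
\frac{d}{dt}|y|^2=-2y^*\Gamma_0y+S_z^* .
\]
Then $|y|\lesssim\rho$, $\|R_*\|_\infty\lesssim\rho^2$, $\|R_*\|_{H^2}\lesssim|z_0|$, and
\[
\int_0^\infty S_\lambda^*\,dt=o(|z_0|^2),\qquad\int_0^\infty S_z^*\,dt=o(|z_0|^2).
\]
Moreover $\lambda_*(t)\to\lambda_\infty=\lambda(a_\infty)$, so that
$\|\phi^{\lambda_\infty}\|_2^2=\|\phi_\delta\|_2^2+\frac12|z_0|^2+o(|z_0|^2)$.
\end{corollary}

\begin{proof}
Let $d=\delta|\theta_*-\theta|+|a_*-a|+|U_{a_*}y-z|$. As long as $d/\delta$ is below
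a small fixed constant, Lemma \ref{lem:dec} applies with $R'=K+R_*$. It gives
$d\lesssim\|K\|_2\lesssim\rho^2+d^2$, and hence $d\lesssim\rho^2$. By continuity this
holds for all $t$. Consequently $\|R_*-R\|_{H^2}\lesssim\rho^2$, $a_*\to a_\infty$, and
\[
\|\phi^{\lambda_*}\|_2^2=m+o(\rho^2),\qquad|y|^2=\zeta+o(\rho^2),\qquad
y^*\Gamma_0y=\kappa^2\gamma(z)+o(\kappa^2\rho^4),
\]
uniformly in $t$. For the last relation we used Lemma \ref{lem:modes}(i) and the
continuity in $\omega$ of $\cR:X\to X'$, which follows from \eqref{outgoing}. Now
integrate \eqref{laws} and use \eqref{Sbound} and \eqref{conv}.
\end{proof}

Together with the quoted bounds \eqref{GWpt}, this gives all of
\cite[Theorems 3.1 and 3.2]{GW2}, subject to the following two corrections.

\begin{remark}
First, the constant in the definition of $\Gamma_0$ is printed as
$2\sigma^2(\sigma+1)^2$ in the arXiv version of \cite{GW2}, which is four times the
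constant in \eqref{gamma}. By (A),
$\int_0^\infty\kappa^2\gamma(z)\,dt=\frac12|z_0|^2(1+o(1))$, so the integral bounds hold
only with the normalization \eqref{gamma}. The constant cancels in the
equipartition law. Second, the exponent $12/5$ stated there for $S_z^*$ belongs to
the remainder in \eqref{GWpt}, which is formed with $\Gamma$. The function $S_z^*$
also contains $2y^*(\Gamma_0-\Gamma)y$, which is quartic in $y$ and in general
decays only like $t^{-2}$.
\end{remark}

\appendix
\section{Proofs of Lemmas \ref{lem:modes} and \ref{lem:dec}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:modes}]
Put $\nu=a^{2\sigma}$ and $\phi_a=aq$. We look for a real $q\in B$ with
\[
(H+\lambda)q=\nu f(q),\qquad\ip q\varphi=1 .
\]
The map $q\mapsto f(q)$ is $C^2$ from $B$ to $L^1\cap L^\infty$. At
$(\nu,\lambda,q)=(0,-e_0,\varphi)$ the linearization in $(\lambda,q)$ is
$(\lambda',q')\mapsto\lambda'\varphi+(H-e_0)q'$ with $q'\perp\varphi$, and it is
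invertible by \eqref{res}. The implicit function theorem gives a solution that is
$C^2$ in $\nu$. Pairing the equation with $\varphi$ gives the expansion of
$\lambda$.

The number $-\lambda$ is an eigenvalue of $H-\nu|q|^{2\sigma}$ within $O(\nu)$ of
$e_0$. So it is the lowest one, and $q>0$. Both $q$ and $\varphi$ are positive
solutions of an equation $\Delta u=Wu$ with $W$ uniformly bounded. Harnack's
inequality and the interior gradient estimate on unit balls give (iv).

Regard $-i\cL_a$ as an operator on $\R^2$-valued functions, and complexify it. It
is the sum of $-i(H-e_0)$ and a bounded matrix potential, which is $C^1$ in $\nu$
and vanishes at $\nu=0$. The first summand is conjugate, by a constant matrix, to
$\operatorname{diag}(-i(H-e_0),\,i(H-e_0))$, so $\pm iE$ are isolated eigenvalues of
it. Let $\Pi_\nu$ be the Riesz projection of $-i\cL_a$ for two small circles about
$\pm iE$. By \eqref{res} and a Neumann series, $\Pi_\nu:L^1\cap L^\infty\to B$ is
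$C^1$ in $\nu$. It is a real operator of rank $2N$, and $\Pi_0$ is the projection
onto $\ker(H-e_1)$. Hence $\Xi_az:=\Pi_\nu(z\cdot\xi)$ parametrizes its range.

This range is invariant under $-i\cL_a$, which defines $A_a$ by
$-i\cL_a\Xi_a=\Xi_aA_a$. Applying $\Pi_0$ gives $A_a=-iE+O(\nu)$. Each $\tau_k$ is a
$C^1$ function of $\nu$ with values in $B$, which gives (ii). Finally, $\cL_a$ is
symmetric for $\Re\ip{\cdot}{\cdot}$ and $\cL_a(i\phi_a)=0$. Therefore
\[
0=\Re\ip{i\phi_a}{\cL_a\Xi_az}=\Re\ip{\phi_a}{\Xi_aA_az}.
\]
As $A_a$ is invertible, (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Consider the map
\[
(a'\theta,a,z)\longmapsto
\big(\Im\ip{e^{-i\theta}\psi-\phi_a-\Xi_az}{\tau_k(a)}\big)_{k}
\]
on the ball $d\le c'a'$. On this ball $e^{-i\theta}\psi/a'=\varphi+O(c+c')$ in $L^2$.
By Lemma \ref{lem:modes}(ii), the derivative of the map is therefore within
$O(c+c')$ of the constant invertible matrix $-\Im\ip{\tau_l(0)}{\tau_k(0)}$, up to
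the order of the columns. Its value at the center is
$(\Im\ip{R'}{\tau_k(a')})_k=O(ca')$. Choose $c'$ small and then $c\ll c'$. The
contraction mapping principle gives a unique zero and the bound on $d$, and the
implicit function theorem gives $C^1$ dependence on $\psi$.
\end{proof}

\section{Proof of Lemma \ref{lem:nonlin}}\label{app:B}

Write $Ju=(u,\nabla u,\Delta u)$. Then
\begin{equation}\label{jet}
\Delta f(u)=f'(u)\Delta u+\sum_lf''(u)[\D_lu,\D_lu]=:\Phi(Ju),
\end{equation}
where $\Phi$ is homogeneous of degree $2\sigma+1$ and smooth where $u\ne0$. Put
$p=\phi+v$, and split $\cF=D+Q$ with
\[
D=f(p+R)-f(p),\qquad Q=f(\phi+v)-f(\phi)-f'(\phi)v .
\]

\emph{The term $D$.} Let $U=|Jp|+|R|$. By \eqref{boot},
$\|U\|_{L^2\cap L^\infty}+\|\nabla R\|_{L^2\cap L^6}\lesssim\delta$. By \eqref{jet} and
the mean value theorem,
\[
|D|+|\Delta D|\lesssim U^{2\sigma}|JR|+\big(U^{2\sigma-1}|\nabla R|\big)|\nabla R| .
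\]
The factor $U^{2\sigma}$ is $O(\delta^{2\sigma})$ in $L^1\cap L^\infty$, and
multiplication by such a function maps $X'$ to $X$. The factor
$U^{2\sigma-1}|\nabla R|$ is $O(\delta^{2\sigma})$ in $L^1\cap L^3$, and multiplication by
such a function maps $L^6+L^\infty$ to $X$. Hence
\[
\|D\|_Y\lesssim\delta^{2\sigma}\|R\|_Z\le\eps b .
\]

\emph{The term $Q$ in $X$.} By Taylor's formula,
\[
\|Q-\tfrac12f''(\phi)[v,v]\|_X\lesssim\delta^{2\sigma-2}|z|^3\lesssim\eps\kappa|z|^2 .
\]
Since $\|\phi-\delta\varphi\|_B\lesssim\eps\delta$ and
$\|v-z\cdot\xi\|_B\lesssim\eps|z|$, replacing $\phi$ by $\delta\varphi$ and $v$ by
$z\cdot\xi$ causes a further error $O(\eps\kappa|z|^2)$ in $X$. Together with the
bound on $D$, this proves the third estimate of the lemma. It also shows that
$\|Q\|_X\lesssim\kappa|z|^2$.

\emph{The term $\Delta Q$.} We have
$\Delta Q=\Phi(J\phi+Jv)-\Phi(J\phi)-\Phi'(J\phi)Jv$, and $|J\phi|\lesssim\phi$ by Lemma
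\ref{lem:modes}(iv). Where $|Jv|\le\phi/2$, the segment from $J\phi$ to $J\phi+Jv$ lies
in $\phi$ times a fixed compact set on which $\Phi$ is smooth. There Taylor's
formula gives $|\Delta Q|\lesssim\phi^{2\sigma-1}|Jv|^2$. Elsewhere each of the three
terms is $O(|Jv|^{2\sigma+1})$. Hence $\|\Delta Q\|_X\lesssim\kappa|z|^2$, which proves the
second estimate.

Finally, Lemma \ref{lem:modes}(iv) shows that $\varphi^{2\sigma-1}$ has bounded
gradient and Laplacian. So $\varphi^{2\sigma-1}\xi_k\xi_l\in Y$, which gives the first
estimate.\qed

\end{document}
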